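# A short stationary proof of the radiation condition for the high-frequency Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castella proved that the solution of the Helmholtz equation with a slowly varying, non-trapping index converges to the outgoing solution with frozen index, under a transversality condition on the rays that return to the source. We give a short proof based on one multiplier inequality and one semiclassical measure. It needs only that the returning directions have measure zero, and it bounds the error when they do not.

## 1. The result

Let $d\ge3$ and $S\in\mathcal S(\mathbb R^d)$, and let $\alpha_\varepsilon>0$ tend to $0$ with $\varepsilon$. Let $w^\varepsilon\in H^2(\mathbb R^d)$ be the solution of
$$i\varepsilon\alpha_\varepsilon w^\varepsilon+\tfrac12\Delta w^\varepsilon+n^2(\varepsilon x)w^\varepsilon=S,$$
and let
$$w^{\rm out}=\lim_{\delta\downarrow0}\big(i\delta+\tfrac12\Delta+n^2(0)\big)^{-1}S\qquad\text{in }\mathcal S'.$$

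Put $K=2n^2$. Let $\Phi^t$ be the flow of the vector field
$$X=\xi\cdot\nabla_y+\tfrac12\nabla K(y)\cdot\nabla_\xi .$$
A *ray* is a trajectory $(y(t),\xi(t))$ in the invariant set $\Sigma=\{|\xi|^2=K(y)\}$. We make two assumptions.

**(A1)** $K$ is real and smooth with bounded derivatives, and $K(0)=k^2$ with $k>0$. For some $k_\infty>0$ and $0<\rho<1$,
$$|K(y)-k_\infty^2|+\langle y\rangle|\nabla K(y)|\le C\langle y\rangle^{-\rho}.$$

**(A2)** Every ray satisfies $|y(t)|\to\infty$ as $t\to+\infty$.

Let $\sigma$ be surface measure on $\mathbb S=\{|\xi|=k\}$. The set of *returning directions* is the $F_\sigma$ set
$$\mathcal R=\{\xi\in\mathbb S:\ \Phi^t(0,\xi)\in\{y=0\}\text{ for some }t>0\}.$$
We use the unitary Fourier transform and the pairing $\langle f,g\rangle=\int f\bar g$. We write $r=|x|$ and
$$M_R(g)=\frac1R\int_{r<R}|g|^2\,dx,\qquad \|g\|_*^2=\sup_{R\ge1}M_R(g).$$
The symbol $C_K$ denotes constants that depend only on $K$ and $d$.

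**Theorem.** *Assume (A1) and (A2). Then $\limsup_{\varepsilon\to0}\|w^\varepsilon\|_*<\infty$, and for every $\phi\in\mathcal S$,*
$$\limsup_{\varepsilon\to0}|\langle w^\varepsilon-w^{\rm out},\phi\rangle|\le C_K\,\|\hat S\|_{L^2(\mathcal R,\sigma)}\,\|\hat\phi\|_{L^2(\mathbb S,\sigma)}.\tag{1}$$
*In particular, if $\sigma(\mathcal R)=0$, then $w^\varepsilon\to w^{\rm out}$ in $\mathcal S'$.*

### This contains the Main Theorem of Castella [5]

Castella assumes $n^2\ge0$, symbol estimates of all orders, non-trapping, and a transversality condition (H).

His symbol estimates give the bounds in (A1), after decreasing $\rho$ if necessary. We also have $n^2(0)>0$. Otherwise $0$ would be a minimum of $n^2$, and $(0,0)$ would be a stationary ray, contrary to non-trapping.

Condition (H) requires in particular that
$$\{(\xi,\xi',t):\ t>0,\ |\xi|=k,\ \Phi^t(0,\xi)=(0,\xi')\}$$
be a submanifold of $\mathbb R^{2d+1}$ of codimension greater than $d+2$, hence of dimension at most $d-2$. The set $\mathcal R$ is its image under the smooth map $(\xi,\xi',t)\mapsto\xi$ into the $(d-1)$-dimensional sphere $\mathbb S$. Therefore $\sigma(\mathcal R)=0$.

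### Previous results

The convergence was conjectured by Benamou, Castella, Katsaounis and Perthame [2], who needed it to identify the source term of a Liouville equation.

- Castella's proof [5] is the only proof of his full theorem that I know. It splits the time integral of the Schrödinger propagator into several regimes. It uses Wang's time decay estimates, an Egorov theorem for polynomially long times, the Combescure–Robert wave packet expansion, and complex stationary phase in $6d+1$ variables.
- Wang and Zhang [12] gave a stationary proof under a virial condition, which forces $\mathcal R=\emptyset$.
- Castella and Jecko [6] proved uniform Besov-type bounds under non-trapping. Such bounds do not identify the limit.
- Bony [3] introduced the hypothesis $\sigma(\mathcal R)=0$ for the related problem of computing the semiclassical measure; see also Royer [11]. Bony's proof uses the propagator, WKB constructions, and resolvent estimates based on the Isozaki–Kitada parametrix.
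- Castella and Klak [7], using the method of [5], showed that convergence can fail when $\mathcal R$ is a spherical cap.

### What is new

The main contribution is the proof. It uses no propagator, parametrix or stationary phase, and it quotes no resolvent or decay estimate. Apart from elementary analysis, its only inputs are the two textbook facts in Section 3.

To my knowledge, estimate (1) is also new. It removes the smoothness and tangent space requirements of (H). The uniform bound is known [6], but here it follows from the same argument.

The idea is to reverse the order of [2]. The source term of the Liouville equation depends on the unknown limit of $w^\varepsilon$. Whatever that limit is, however, the source is absolutely continuous on $\mathbb S$, so a null set of rays brings no energy back to the origin. A multiplier inequality turns this fact into the radiation condition for the limit. The same inequality also controls the region near infinity.

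Several ingredients are classical. Lemma 1 combines the spherical energy, as used by Datchev [8], with the radiation multipliers of Ikebe–Saitō [9] and Perthame–Vega [10]. Lemma 2 goes back to Agmon and Hörmander [1]. Proving a bound by contradiction with a semiclassical measure is the method of Burq [4], also used in [6].

## 2. Three elementary lemmas

If $m\ge0$ is nonincreasing on $[0,\infty)$, integration over the level sets of $m$ gives
$$\int m(r)|g|^2dx\le\Big(m(0)+\int_0^\infty m\,dr\Big)\|g\|_*^2.\tag{2}$$
In particular, $\int|hg|\le C_h\|g\|_*$ for every rapidly decreasing $h$.

For $\kappa\in\mathbb C$ set
$$D_\kappa=\partial_r+\frac{d-1}{2r}-i\kappa .$$
By Hardy's inequality, $D_\kappa$ is continuous from $H^1_{\rm loc}$ to $L^2_{\rm loc}$.

**Lemma 1.** *Let $\operatorname{Re}\kappa>0$ and $\beta=\operatorname{Im}\kappa\ge0$. Let $u,f,q$ be smooth, with $q$ real and*
$$\Delta u+(\kappa^2+q)u=f.$$
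*Then for $0<R\le T$,*
$$(\operatorname{Re}\kappa)^2M_R(u)\le M_R(D_\kappa u)+2\operatorname{Re}\kappa\int|fu|,\tag{3}$$
*and*
$$\begin{aligned}M_R(D_\kappa u)\le{}&\frac1T\int_{T<r<2T}|D_\kappa u|^2+2\int_{r<2T}\frac{(1+\beta r)|q|+r|\partial_rq|}{\max(r,R)}\,|u|^2\\&+\frac2R\int r|f||D_\kappa u|.\end{aligned}\tag{4}$$

*Proof.* Since $\operatorname{Im}\kappa^2\ge0$, Green's formula gives
$$\operatorname{Im}\int_{r=s}\bar u\,\partial_ru\le\int|fu|\qquad(s>0).$$
Also $\operatorname{Re}\kappa\,|u|^2=\operatorname{Im}(\bar u\,\partial_ru)-\operatorname{Im}(\bar uD_\kappa u)$. Averaging over $0<s<R$ yields
$$\operatorname{Re}\kappa\,M_R(u)\le\int|fu|+M_R(u)^{1/2}M_R(D_\kappa u)^{1/2},$$
and (3) follows from Young's inequality.

For (4), regard
$$v=r^{\frac{d-1}2}u,\qquad z=v'-i\kappa v=r^{\frac{d-1}2}D_\kappa u,\qquad h=r^{\frac{d-1}2}f$$
as functions of $r$ with values in $L^2$ of the unit sphere. Put
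$$Q=r^{-2}\Lambda-q,\qquad\Lambda=-\Delta_{S^{d-1}}+\tfrac14(d-1)(d-3)\ge0 .$$
The equation becomes the system
$$v'=i\kappa v+z,\qquad z'=-i\kappa z+Qv+h .$$
Differentiate $G=\|z\|^2-\langle Qv,v\rangle$. The terms $2\operatorname{Re}\langle Qv,z\rangle$ cancel, leaving
$$G'=2\beta\big(\|z\|^2+\langle Qv,v\rangle\big)-\langle Q'v,v\rangle+2\operatorname{Re}\langle h,z\rangle .$$

Let $\psi(r)=\min\{r/R,\ 1,\ (2-r/T)_+\}$. Then
$$(\psi G)'=(\psi'+2\beta\psi)\|z\|^2+\big\langle\big(2\beta\psi Q-(\psi Q)'\big)v,v\big\rangle+2\psi\operatorname{Re}\langle h,z\rangle .$$
The left side has integral zero over $(0,\infty)$, because $\psi(0)=\psi(2T)=0$ and $G=O(r^{d-3})$ near $0$. On the right, $2\beta\psi\|z\|^2\ge0$. The terms containing $\Lambda$ are also nonnegative, because $\psi/r^2$ is nonincreasing. Dropping these terms gives
$$\int\psi'|D_\kappa u|^2dx\le\int\big(2\beta\psi q-\partial_r(\psi q)\big)|u|^2dx+2\int\psi|f||D_\kappa u|\,dx .$$
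This implies (4), since $\psi\le r/\max(r,R)$ and $|\psi'|\le2/\max(r,R)$. ∎

If $u\in H^1$, the first term on the right of (4) tends to $0$ as $T\to\infty$.

**Lemma 2 (constant coefficients).**

(a) *We have $\|w^{\rm out}\|_*<\infty$, and $M_R(D_kw^{\rm out})\to0$ as $R\to\infty$.*

(b) *If $(\Delta+k^2)g=0$ and $\|g\|_*<\infty$, then $\hat g=\gamma\,d\sigma$ for some $\gamma\in L^2(\mathbb S)$, and*
$$\|\gamma\|_{L^2(\mathbb S)}^2\le C_K\limsup_{R\to\infty}M_R(D_kg).$$

*Proof.* (a) Let $\kappa^2=k^2+i\eta$ with $0<\eta\le1$, and let $u=(\Delta+\kappa^2)^{-1}2S\in\mathcal S$. With $q=0$ and $T\to\infty$, (4) gives
$$M_R(D_\kappa u)\le C\|D_\kappa u\|_*/R.$$
Taking the supremum over $R\ge1$ shows that $\|D_\kappa u\|_*\le C$, so $M_R(D_\kappa u)\le C/R$. Now (3) gives $\|u\|_*^2\le C+C\|u\|_*$, so $\|u\|_*\le C$. As $\eta\to0$, the functions $u$ stay bounded in $H^2_{\rm loc}$, so they converge to $w^{\rm out}$ in $H^1_{\rm loc}$. Both bounds pass to the limit.

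(b) Choose $\zeta\in\mathcal S$ with $\zeta(0)=1$ and $\hat\zeta$ supported in the unit ball. Put $g_R=\zeta(\cdot/R)g$. Summing over dyadic annuli gives
$$R^{-1}\|g_R\|_{L^2}^2\le C\sup_{R'\ge R}M_{R'}(g).$$
Since $\hat g$ is supported on $\mathbb S$, the function $\hat g_R$ is supported within distance $1/R$ of $\mathbb S$. Hence, for $\phi\in\mathcal S$,
$$|\langle g_R,\phi\rangle|^2\le R^{-1}\|g_R\|_{L^2}^2\cdot R\int_{||\xi|-k|\le1/R}|\hat\phi|^2d\xi .$$
Letting $R\to\infty$, we obtain
$$|\langle g,\phi\rangle|^2\le C\,\|\hat\phi\|_{L^2(\mathbb S)}^2\limsup_{R\to\infty}M_R(g).$$
The Riesz representation theorem provides $\gamma$. Finally, $k^2M_R(g)\le M_R(D_kg)$ by (3). ∎

**Lemma 3 (rays).** *There is $L_0\ge1$ with the following properties.*

(a) *If a ray satisfies $|y|\ge L_0$ and $y\cdot\xi>0$ at some time, it does so at all later times, and $|y|$ increases.*

(b) *For each $L\ge L_0$ there is $\tau_L$ such that every ray with $|y(0)|\le L$ satisfies $|y(t)|>L$ for $t\ge\tau_L$. Thus no ray spends more than time $\tau_L$ in $\{|y|\le L\}$.*

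(c) *For small $\delta$, no ray spends more than time $C_K\delta$ in $\{|y|\le\delta\}$.*

*Proof.* (a) Along a ray, $\frac d{dt}|y|^2=2y\cdot\xi$ and $\frac d{dt}(y\cdot\xi)=K+\frac12y\cdot\nabla K$. By (A1), the last expression is positive for large $|y|$.

(b) By (A2), every ray enters the relatively open set $\Omega=\Sigma\cap\{|y|>L,\ y\cdot\xi>0\}$. By (a), it stays there. The open sets $\Phi^{-t}\Omega$ therefore increase with $t$ and cover the compact set $\Sigma\cap\{|y|\le L\}$. So one of them contains it.

(c) For small $\delta$, the speed in $\{|y|\le\delta\}$ is at least $k/2$. The acceleration is bounded everywhere. So there is $t_1>0$, independent of $\delta$, such that
$$|y(t)-y(s)|\ge\tfrac k4|t-s|\qquad\text{if }|y(s)|\le\delta\text{ and }|t-s|\le t_1 .$$
Each time interval of length $t_1$ thus contributes at most $8\delta/k$. By (b), at most $1+\tau_{L_0}/t_1$ such intervals are needed. ∎

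## 3. Two textbook facts

Let $P=-\varepsilon^2\Delta-K(y)$. For $a\in C_c^\infty(\mathbb R^{2d})$, the Weyl quantization $a^w$ is the operator with kernel
$$\varepsilon^{-d}\,\check a\Big(\frac{y+y'}2,\frac{y-y'}\varepsilon\Big),\qquad\check a(y,x)=(2\pi)^{-d}\int e^{ix\cdot\xi}a(y,\xi)\,d\xi .$$

**(F1) Symbol calculus** [13, Chapter 4]. The operators $a^w$ are uniformly bounded on $L^2$, and they are self-adjoint if $a$ is real. In operator norm,
$$\tfrac i{2\varepsilon}[P,a^w]=(Xa)^w+O(\varepsilon).$$
Also $a^w\chi=O(\varepsilon)$ if $\chi\in C_c^\infty(\mathbb R^d)$ vanishes near the $y$-projection of $\operatorname{supp}a$.

**(F2) Semiclassical measures** [13, Theorems 5.2 and 5.3, applied to $\chi U_\varepsilon$ with a diagonal argument]. Suppose $U_\varepsilon$ is bounded in $L^2_{\rm loc}$ and $PU_\varepsilon\to0$ in $L^2_{\rm loc}$. Then there is a nonnegative Radon measure $\mu$, supported in $\Sigma$, such that along a subsequence
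$$\langle a^w\chi U_\varepsilon,\chi U_\varepsilon\rangle\to\int a\chi^2d\mu$$
for all $a\in C_c^\infty(\mathbb R^{2d})$ and all real $\chi\in C_c^\infty(\mathbb R^d)$.

In the situation of (F2), interior elliptic estimates bound $\varepsilon\nabla U_\varepsilon$ and $\varepsilon^2\nabla^2U_\varepsilon$ in $L^2_{\rm loc}$. Consequently, if $\ell(y,\xi)=\ell_0(y)+\ell_1(y)\cdot\xi$ has $C_c^\infty$ coefficients, then
$$\|\ell(y,-i\varepsilon\nabla)U_\varepsilon\|_{L^2}^2\to\int|\ell|^2d\mu.\tag{5}$$
Indeed, take $\chi=1$ near the supports of the coefficients. The semiclassical frequencies $|\xi|>\lambda$ of $\chi U_\varepsilon$ contribute $O(1/\lambda)$ to the norm, and (F2) applies to the rest.

## 4. Proof of the theorem

Take any sequence $\varepsilon\to0$. It suffices to prove both assertions along a subsequence. Since no bound is known yet, we normalize:
$$\theta_\varepsilon=(1+\|w^\varepsilon\|_*)^{-1},\qquad u_\varepsilon=\theta_\varepsilon w^\varepsilon,\qquad f_\varepsilon=2\theta_\varepsilon S,\qquad\eta=2\varepsilon\alpha_\varepsilon .$$
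Then $u_\varepsilon$ is smooth, $\|u_\varepsilon\|_*=1-\theta_\varepsilon$, and
$$\Delta u_\varepsilon+(K(\varepsilon x)+i\eta)u_\varepsilon=f_\varepsilon .$$

Interior elliptic estimates on unit balls show that $\|\nabla u_\varepsilon\|_*\le C$ and that $u_\varepsilon$ is bounded in $H^2_{\rm loc}$. Hence, for bounded $\kappa$,
$$\int|f_\varepsilon|\big(|u_\varepsilon|+r|D_\kappa u_\varepsilon|\big)\le C\theta_\varepsilon,\qquad\eta\|u_\varepsilon\|_{L^2}^2=\operatorname{Im}\langle f_\varepsilon,u_\varepsilon\rangle\le C.\tag{6}$$

Pass to a subsequence such that $\theta_\varepsilon\to\theta\in[0,1]$ and $u_\varepsilon\to u$ in $H^1_{\rm loc}$. By (2), the convergence also holds in $\mathcal S'$. We have $\|u\|_*\le1$ and $(\Delta+k^2)u=f$, where $f=2\theta S$. By Lemma 2,
$$u=\theta w^{\rm out}+g,\qquad\hat g=\gamma\,d\sigma,\qquad\gamma\in L^2(\mathbb S).\tag{7}$$
We must show that $\theta>0$ and estimate $\gamma$.

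Now rescale, setting
$$U_\varepsilon(y)=\varepsilon^{\frac{1-d}2}u_\varepsilon(y/\varepsilon),\qquad F_\varepsilon(y)=\varepsilon^{\frac{1-d}2}f_\varepsilon(y/\varepsilon).$$
Then $\int_{|y|<L}|U_\varepsilon|^2\le L$ for $L\ge\varepsilon$. Moreover $PU_\varepsilon=i\eta U_\varepsilon-F_\varepsilon$, and $\|F_\varepsilon\|_{L^2}=O(\varepsilon^{1/2})$. So (F2) provides a measure $\mu$ along a further subsequence.

### Step 1. The multiplier inequality near the origin and near infinity

Write $k_0=k$. For $j\in\{0,\infty\}$ let $\kappa_j=(k_j^2+i\eta)^{1/2}$, so that
$$\kappa_j\to k_j,\qquad\operatorname{Re}\kappa_j\ge k_j,\qquad0<\operatorname{Im}\kappa_j\le C\eta .$$
Fix $\omega\in C_c^\infty((\frac12,3))$ with $0\le\omega\le1$ and $\omega=1$ on $[1,2]$. For $s>0$ define
$$I_j^\varepsilon(s)=\frac\varepsilon s\int\omega\Big(\frac{\varepsilon r}s\Big)^2|D_{\kappa_j}u_\varepsilon|^2dx,\qquad e_{j,s}(y,\xi)=\frac1s\,\omega\Big(\frac{|y|}s\Big)^2\Big(\frac{y\cdot\xi}{|y|}-k_j\Big)^2 .$$
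For fixed $s$, the substitution $y=\varepsilon x$ and (5) give
$$I_j^\varepsilon(s)\to\int e_{j,s}\,d\mu.\tag{8}$$

We apply (4) with $\kappa=\kappa_j$ and $q=K(\varepsilon x)-k_j^2$. Suppose that
$$\frac{|q|+r|\partial_rq|}{\max(r,R)}\le Cm(r)\qquad(r<2T)$$
for some nonincreasing $m\ge0$. By (2) and (6), the last two terms of (4) then sum to at most
$$C\Big(m(0)+\int_0^\infty m\,dr+\sup_r\,rm(r)\Big)+C\theta_\varepsilon/R.\tag{9}$$

*For $j=0$*, we have $|q|+r|\partial_rq|\le C\varepsilon r$. Take $T=\delta/\varepsilon$ and $m=\varepsilon\mathbf 1_{[0,2T]}$. If $\varepsilon\le\delta$, the bracket in (9) is at most $5\delta$. Thus
$$M_R(D_{\kappa_0}u_\varepsilon)\le I_0^\varepsilon(\delta)+C\delta+C\theta_\varepsilon/R\qquad(1\le R\le\delta/\varepsilon).\tag{10}$$

*For $j=\infty$*, (A1) allows $m=\langle\varepsilon r\rangle^{-\rho}/\max(r,R)$. If $\varepsilon R\ge1$, every term in (9) is $O((\varepsilon R)^{-\rho})$, because $0<\rho<1$. Letting $T\to\infty$ gives
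$$M_R(D_{\kappa_\infty}u_\varepsilon)\le C(\varepsilon R)^{-\rho}\qquad(R\ge1/\varepsilon).\tag{11}$$
Taking $R=3L/\varepsilon$ and using (8), we obtain
$$\int e_{\infty,L}\,d\mu\le CL^{-\rho}\qquad(L\ge1).\tag{12}$$

### Step 2. The source of $\mu$ is absolutely continuous

We claim that for all real $a\in C_c^\infty(\mathbb R^{2d})$,
$$-\int Xa\,d\mu=\int_{\mathbb S}a(0,\xi)\,\nu(\xi)\,d\sigma,\qquad\text{where }\ \nu=\frac\pi{2k}|\hat f|^2+\operatorname{Im}(\hat f\bar\gamma)\in L^1(\mathbb S).\tag{13}$$

Choose a real $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $0$ and near the $y$-projection of $\operatorname{supp}a$. Put $V=\chi U_\varepsilon$. By self-adjointness,
$$\big\langle\tfrac i{2\varepsilon}[P,a^w]V,V\big\rangle=\tfrac1\varepsilon\operatorname{Im}\langle a^wPV,V\rangle,\qquad PV=i\eta V+[P,\chi]U_\varepsilon-\chi F_\varepsilon .$$
The left side of the first identity tends to $\int Xa\,d\mu$. On the right we treat the three terms of $PV$ in turn.

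The term $i\eta V$ contributes $O(\alpha_\varepsilon)$.

The term $[P,\chi]U_\varepsilon$ is $O(\varepsilon)$ in $L^2$ and is supported in $\operatorname{supp}\nabla\chi$. By (F1), it contributes $O(\varepsilon)$.

For the last term, rescaling gives
$$\tfrac1\varepsilon\langle a^w\chi F_\varepsilon,V\rangle=\int\Big[\int\chi(\varepsilon x)\chi(\varepsilon x')\,\check a\Big(\varepsilon\frac{x+x'}2,x-x'\Big)f_\varepsilon(x')\,dx'\Big]\overline{u_\varepsilon(x)}\,dx .$$
The bracket converges pointwise to $a(0,-i\nabla)f$, and it is $O(\langle x\rangle^{-N})$ for every $N$, uniformly in $\varepsilon$. Since $\|u_\varepsilon\|_*\le1$ and $u_\varepsilon\to u$ in $L^2_{\rm loc}$, we conclude that
$$-\int Xa\,d\mu=\operatorname{Im}\langle a(0,-i\nabla)f,u\rangle .$$
By (7), $\hat u=(k^2-|\xi|^2+i0)^{-1}\hat f+\gamma\,d\sigma$. The formula $\operatorname{Im}(s-i0)^{-1}=\pi\delta_0(s)$ now gives (13).

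### Step 3. The measure $\mu$ is carried by the rays from the origin

We claim that for all real $b\in C_c^\infty(\mathbb R^{2d})$,
$$\int b\,d\mu=\int_{\mathbb S}\Big(\int_0^\infty b(\Phi^t(0,\xi))\,dt\Big)\nu(\xi)\,d\sigma.\tag{14}$$

Let $b$ be supported in $\{|y|<L_1\}$, with $L_1\ge L_0$. Let $\chi\in C_c^\infty(\{|y|<2\})$ be real and equal to $1$ on the unit ball. For $L\ge L_1$ put
$$B=\int_0^{\tau_{2L}}b\circ\Phi^t\,dt,\qquad a=\chi(y/L)\,B .$$
The flow is complete, so $a\in C_c^\infty(\mathbb R^{2d})$. On $\Sigma\cap\{|y|\le2L\}$, Lemma 3(b) gives
$$B=\int_0^\infty b\circ\Phi^t\,dt,\qquad XB=-b,\qquad|B|\le\tau_{L_1}\sup|b| .$$
By Lemma 3(a), $B$ vanishes at the points of $\Sigma$ where $|y|\ge L$ and $y\cdot\xi>0$. Since $\xi$ is bounded on $\Sigma$, it follows that on $\Sigma$
$$|Xa+b|=\frac1L\big|B\;\xi\cdot(\nabla\chi)(y/L)\big|\le\frac{C_b}L\,\mathbf 1_{\{L\le|y|\le2L,\ y\cdot\xi\le0\}}\le\frac{C_b}{k_\infty^2}\,e_{\infty,L}.$$
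Insert this $a$ in (13). By (12), the two sides of (14) differ by $O(L^{-\rho})$. Letting $L\to\infty$ proves (14).

### Step 4. The uniform bound

Suppose that $\theta=0$. Then $f=0$, so $\nu=0$, and $\mu=0$ by (14). By (5) and (8), $U_\varepsilon\to0$ in $L^2_{\rm loc}$ and $I_0^\varepsilon(\delta)\to0$ for each $\delta>0$.

Fix $0<\delta<1<L$. The following bounds hold uniformly in $R\ge1$ as $\varepsilon\to0$.

- If $\varepsilon R\le\delta$, then $M_R(u_\varepsilon)\le C\delta+o(1)$, by (3), (6) and (10).
- If $\delta\le\varepsilon R\le L$, then $M_R(u_\varepsilon)\le\delta^{-1}\int_{|y|<L}|U_\varepsilon|^2=o(1)$.
- If $\varepsilon R\ge L$, then $M_R(u_\varepsilon)\le CL^{-\rho}+o(1)$, by (3), (6) and (11).

Since $\delta$ and $L$ are arbitrary, $\|u_\varepsilon\|_*\to0$. This contradicts $\|u_\varepsilon\|_*=1-\theta_\varepsilon\to1$.

Hence $\theta>0$. So $\|w^\varepsilon\|_*$ is bounded, and by (7),
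$$w^\varepsilon-w^{\rm out}\to g/\theta\qquad\text{in }\mathcal S'.\tag{15}$$

### Step 5. The radiation condition

Since $\xi$ is bounded on $\Sigma$, we may use $b=e_{0,\delta}$ in (14), after a cutoff in $\xi$. This gives
$$\int e_{0,\delta}\,d\mu=\int_{\mathbb S}J_\delta\,\nu\,d\sigma,\qquad J_\delta(\xi)=\int_0^\infty e_{0,\delta}(\Phi^t(0,\xi))\,dt .$$
Let $(y(t),\xi(t))=\Phi^t(0,\xi)$. For small $\delta$, Lemma 3(c) gives
$$0\le J_\delta(\xi)\le C_K\sup\Big\{\Big(\frac{y(t)\cdot\xi(t)}{|y(t)|}-k\Big)^2:\ t>0,\ 0<|y(t)|\le3\delta\Big\}.$$
In particular $J_\delta\le C_K$.

If $\xi\notin\mathcal R$, then by (A2), $\inf_{t\ge t_0}|y(t)|>0$ for every $t_0>0$. So the times in the supremum tend to $0$ with $\delta$. Since $y(t)\cdot\xi(t)/|y(t)|\to k$ as $t\downarrow0$, it follows that $J_\delta(\xi)\to0$. By dominated convergence,
$$\limsup_{\delta\to0}\int e_{0,\delta}\,d\mu\le C_K\int_{\mathcal R}|\nu|\,d\sigma .$$

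In (10), let $\varepsilon\to0$, then $\delta\to0$, then $R\to\infty$. Using (8), we get
$$\limsup_{R\to\infty}M_R(D_ku)\le C_K\int_{\mathcal R}|\nu|\,d\sigma .$$
By Lemma 2(a), the same bound holds with $g=u-\theta w^{\rm out}$ in place of $u$. Lemma 2(b) and the definition of $\nu$ then give
$$\|\gamma\|_{L^2(\mathbb S)}^2\le C_K\Big(\|\hat f\|_{L^2(\mathcal R)}^2+\|\hat f\|_{L^2(\mathcal R)}\|\gamma\|_{L^2(\mathbb S)}\Big).$$
As $f=2\theta S$, this yields $\|\gamma\|_{L^2(\mathbb S)}\le C_K\theta\|\hat S\|_{L^2(\mathcal R)}$. Finally, by (15),
$$\lim|\langle w^\varepsilon-w^{\rm out},\phi\rangle|=\frac1\theta\Big|\int_{\mathbb S}\gamma\,\overline{\hat\phi}\,d\sigma\Big|\le C_K\|\hat S\|_{L^2(\mathcal R)}\|\hat\phi\|_{L^2(\mathbb S)} .$$
This proves (1) and the theorem. ∎

**Remark.** Estimate (1) also covers the limiting case $\alpha_\varepsilon=0^+$ mentioned in [5], in which $w^\varepsilon$ is the weak limit as $\alpha\downarrow0$ at fixed $\varepsilon$. Given $\phi$, choose $\alpha_\varepsilon\in(0,\varepsilon)$ so that the pairing with $\phi$ is within $\varepsilon$ of that limit, and apply the theorem.
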